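\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem*{one-bis}{Theorem 1 bis}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\eps{\varepsilon}
\newcommand{\rs}[1]{#1^{\wedge}}

\begin{document}

\title{Restricted sumsets modulo a prime and Freiman's $3k-4$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Freiman's $3k-4$ theorem for sums of $h$ distinct residues
modulo a prime. By a theorem of Dias da Silva and Hamidoune, a set of $k$ residues
either represents every residue as such a sum, or has $h(k-h)+1+r$ such sums for some
$r\ge 0$. Our main result states that in the second case the set lies in an arithmetic
progression with $k+r$ terms, provided $r<(h-1)(k-h-1)$ and both $h$ and $k-h$ exceed an
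absolute constant. The length of the progression and the range of $r$ are best possible,
and there is no restriction on the density of the set. For large $k$ we obtain the same
conclusion for every $3\le h\le k-3$, in the range $r\le c\,h(k-h)$, where $c>0$ is absolute.
\end{abstract}

\maketitle

\section{Motivations}

An addition theorem bounds the size of a sumset from below, and its inverse theorem
describes the sets that come close to the bound. The model is Freiman's $3k-4$ theorem
\cite{Na2}: if a set of $k$ integers has $2k-1+r$ pairwise sums, with $r\le k-3$, then it
lies in an arithmetic progression with $k+r$ terms. We are concerned with what becomes of
this statement when the summands are many, are required to be distinct, and are taken modulo
a prime.

\subsection{Distinct summands and exterior powers.}
For a finite subset $A$ of an abelian group, let $\rs{h}A$ be the set of sums of $h$
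distinct elements of $A$, and let $hA$ be the set of sums of $h$ arbitrary elements.
Let $p$ be a prime, $G=\ZZ/p\ZZ$, and let $A\subset G$ have $k$ elements.
Dias da Silva and Hamidoune \cite{DH} proved that for $1\le h\le k$,
\begin{equation}\label{DH}
|\rs{h}A|\ge \min\{p,\;h(k-h)+1\}.
\end{equation}
The case $h=2$ was the Erd\H{o}s--Heilbronn conjecture. Their proof lets the diagonal matrix
with spectrum $A$ act on $\Lambda^h\FF_p^k$ as an element of the Lie algebra
$\mathfrak{gl}_k$. The eigenvalues are the elements of $\rs{h}A$, and the number $h(k-h)$
enters as the dimension of the Grassmannian. A proof by the polynomial method is in \cite{ANR}.

Arithmetic progressions give equality in (\ref{DH}). For $h=1$ every set does. Moreover
$\rs{(k-h)}A$ is a translate of $-\rs{h}A$, so that one can always suppose $h\le k/2$.

\subsection{Two summands.}
For $h=2$ the inverse problem has been much studied. K\'arolyi \cite{Ka} showed that
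if $k\ge 5$ and $p>2k-2$, only progressions give equality. Lev \cite{Le2}, for sets of small
density, and Vu and Wood \cite{VW}, for densities bounded away from $1/2$, showed that
a large set whose restricted sumset has at most $(2+\eps)k$ elements lies in a short progression.
In the integers the sharp statement was the Freiman--Lev conjecture, for which see
Wang and Tang \cite{WT}.

\subsection{More summands.}
For $h\ge 3$ the exact results in the literature concern sets of integers. Nathanson \cite{Na1}
determined the case of equality, sets exceeding the bound by a small amount are classified in
\cite{MMP} and the papers quoted there, and Wang \cite{Wa} gives a lower bound in terms of
the diameter. Such results pass to $G$ by rectification \cite{BLR}, but only when $k$ is small
compared with $p$. The lack of an inverse theorem modulo $p$ for $h\ge 3$ is pointed out
in \cite{Mo}.

There is also an approximate theory, due to Szemer\'edi and Vu \cite{SV} and Nguyen and Vu
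\cite{NV}. It finds long progressions inside $\rs{h}A$, and describes large sets with
$\rs{h}A\neq G$ up to an exceptional subset. It is not designed to detect an excess of a few
elements over (\ref{DH}).

\subsection{Problem.}\label{problem}
Suppose that $\rs{h}A\ne G$ and that $|\rs{h}A|$ exceeds $h(k-h)+1$ by $r$. For which $r$ must
$A$ lie in a short progression, and how short?

\subsection{Review of the addition theorems we use.}\label{review}
Besides (\ref{DH}), we rely on four published results.

\begin{itemize}
\item {\bf Cauchy--Davenport} \cite{Na2}. If $X,Y\subset G$ are nonempty and $X+Y\ne G$, then
$|X+Y|\ge |X|+|Y|-1$.

\smallskip
\item {\bf Kneser} \cite{Na2}. If $X$ is a nonempty subset of a finite abelian group and $H$ is
the stabilizer of $sX$, then $|sX|\ge s|X+H|-(s-1)|H|$. In particular, if $X$ contains $0$ and
generates the group, then either $sX$ is the whole group or $|sX|\ge s|X|/2$.

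\smallskip
\item {\bf Serra--Z\'emor} \cite{SZ}. There are $\eps_0>0$ and $p_0$ with the following property.
If $p>p_0$ and $X\subset G$ satisfies $|2X|\le (2+\eps_0)|X|$ and $2|2X|-2|X|+3\le p$, then $X$
lies in an arithmetic progression with $|2X|-|X|+1$ terms.

\smallskip
\item {\bf Shao} \cite{Sh}. For every $\kappa\ge 1$ and $\beta>0$ there is $\delta>0$ with the
following property. Let $A$ be a set of $k$ elements in an abelian group, and let
$\Gamma\subset A\times A$ have at least $(1-\delta)k^2$ elements. Suppose that
$X=\{a+a' : (a,a')\in\Gamma\}$ has at most $\kappa k$ elements. Then there are
$A_1,A_2\subset A$, each with at least $(1-\beta)k$ elements, such that
$|A_1+A_2|\le |X|+\beta k$.
\end{itemize}

\section{Statement of the main theorem}

\subsection{The defect.}
Define the {\it defect} $e(A)$ of a set $A\subset G$ with $k$ elements to be the least $e\ge 0$
such that $A$ lies in an arithmetic progression with $k+e$ terms. Both $e(A)$ and $|\rs{h}A|$ are
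invariant under affine transformations of $G$. Throughout the paper we put
$$N=h(k-h),\qquad M=(h-1)(k-h-1)=N-k+1.$$

\begin{theo}\label{main}
There are absolute constants $h_0$, $k_0$ and $c>0$ such that the following holds for every
prime $p$ and every set $A\subset \ZZ/p\ZZ$ with $k$ elements.
\begin{enumerate}
\item If $h_0\le h\le k-h_0$, then
$$|\rs{h}A|\ge \min\{p,\;N+1+e(A),\;N+1+M\}.$$
\item If $k\ge k_0$ and $3\le h\le k-3$, then
$$|\rs{h}A|\ge \min\{p,\;N+1+e(A),\;N+1+cN\}.$$
\end{enumerate}
\end{theo}

In section \ref{example} we show that (1) is an equality for sets of every defect, and that (2)
is false for $h=2$. Here is the same theorem, read as an answer to Problem \ref{problem}.

\begin{one-bis}
Suppose that $\rs{h}A\neq \ZZ/p\ZZ$ and write $|\rs{h}A|=h(k-h)+1+r$. Then $A$ lies in an
arithmetic progression with $k+r$ terms in each of the following cases:
\begin{enumerate}
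\item $h_0\le h\le k-h_0$ and $r<(h-1)(k-h-1)$;
\item $k\ge k_0$, $3\le h\le k-3$ and $r<c\,h(k-h)$.
\end{enumerate}
\end{one-bis}

The hypothesis allows $\rs{h}A$ to miss a single residue. We therefore get a description of the
large sets that fail to represent everything, with no exceptional subset.

\begin{coro}
Let $h_0\le h\le k-h_0$ and $p\le N+M+1$. If some residue is not a sum of $h$ distinct elements
of $A$, then $A$ lies in an arithmetic progression with $k+p-N-2$ terms.
\end{coro}

\subsection{The method.}
We apply (\ref{DH}) to subsets of $A$ rather than to $A$ itself. This produces a large set which
is almost invariant under nearly all differences of $A$, and forces most of $A$ into a progression
with $O(k)$ terms. We then show that, after a dilation, the restricted sumsets of $A$ with one or
two elements deleted contain {\it intervals} as long as the bound (\ref{DH}). Since an interval
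cannot overlap itself modulo $p$ without covering $G$, exact counts survive at every density.

Several devices are borrowed. The function $\lambda_T$ and the greedy choice in section \ref{core}
go back to Erd\H{o}s and Heilbronn \cite{EH} and Olson \cite{Ol}. Applying a Freiman-type theorem at a
well chosen dyadic scale is an idea used in \cite{SV}. The construction of long progressions in iterated
sumsets follows S\'ark\"ozy \cite{Sa} and Lev \cite{Le1}. The use of a removal-type statement to reach a
$3k-4$ theorem, in section \ref{few}, is in the spirit of Shao and Xu \cite{SX}.

\subsection{Problem.}
We have not computed $h_0$, $k_0$ or $c$, and our proof would give poor values. For $3\le h<h_0$
it gives the sharp length $k+r$, but not the sharp range of $r$. What is the least admissible $h_0$?

\section{Intervals and pairs}

An {\it interval} is a finite set of consecutive integers, and an {\it arc} is the image of an
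interval in $G$. For $\xi\in G$ we denote by $\|\xi\|$ the least absolute value of an integer lifting
$\xi$. The {\it holes} of a finite set $B\subset\ZZ$ are the integers between $\min B$ and $\max B$ that
are not in $B$.

\subsection{Adding a pair}
If $I$ is an interval and $0\le y-x\le |I|$, then $I+\{x,y\}$ is an interval with $|I|+y-x$ elements.
We call this {\it adding the pair} $\{x,y\}$. Modulo $p$ it takes the following form.

\begin{lemm}\label{arc}
Let $J$ be an arc and $\xi\in G$, with $J+\{0,\xi\}\ne G$. Then
$$|J+\{0,\xi\}|=|J|+\min\{|J|,\|\xi\|\}.$$
If $\|\xi\|\le |J|$ this set is an arc. If $\|\xi\|\ge |J|$ the arcs $J$ and $J+\xi$ are disjoint.
\end{lemm}

\begin{proof}
In the first case the set is the image of an interval with $|J|+\|\xi\|$ elements, and this
number is less than $p$ because the image is not $G$. In the second case
$|J|\le \|\xi\|\le p-\|\xi\|$, which gives disjointness.
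\end{proof}

Let $B=\{b_1<\cdots<b_m\}\subset\ZZ$, let $0\le g\le m$, and put $\gamma=\min\{g,m-g\}$ and
$d_i=b_{m+1-i}-b_i$. Since $d_i\ge m+1-2i$, the {\it width} of $\rs{g}B$ satisfies
$$\omega_g(B):=\max \rs{g}B-\min \rs{g}B=\sum_{i=1}^{\gamma}d_i\ \ge\ g(m-g).$$

\begin{lemm}\label{pairs}
Let $I$ be an interval such that $d_i\le |I|+d_{i+1}+\cdots+d_\gamma$ for $1\le i\le\gamma$.
Then $I+\rs{g}B$ contains an interval with $|I|+\omega_g(B)$ elements.
\end{lemm}

\begin{proof}
Add the pairs $\{b_i,b_{m+1-i}\}$ for $i=\gamma,\ldots,1$. This uses $\gamma$ summands. If $g>\gamma$,
translate by the sum of the remaining $m-2\gamma=g-\gamma$ elements.
\end{proof}

\subsection{Sets with few holes}

\begin{lemm}\label{two}
If $B\subset\ZZ$ has $m\ge 4$ elements and at most $m/8$ holes, then $\rs{2}B$ contains an interval
with at least $2m-3$ elements.
\end{lemm}

\begin{proof}
Suppose that $\min B=0$ and $\max B=D$, and let $t$ be the number of holes, so that $D=m+t-1>4t$.
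Let $t_-$ and $t_+$ count the holes in $[0,D/2)$ and in $(D/2,D]$.

An integer $x\in[2t_-+1,D]$ is the sum of $\lceil x/2\rceil$ disjoint pairs of distinct integers
in $[0,x]$. This exceeds the number of holes in $[0,x]$, which is at most $t_-$ if $x<D/2$, and at
most $t<D/4$ in any case. Hence $x\in\rs{2}B$. By symmetry, $\rs{2}B$ contains
$[2t_-+1,\,2D-2t_+-1]$, which has at least $2D-2t-1=2m-3$ elements.
\end{proof}

\begin{lemm}\label{dense}
Let $B\subset\ZZ$ have $n$ elements and at most $t$ holes, where $t\le n/20$ is an integer, and let
$2\le g\le n/2$. Then $\rs{g}B$ contains an interval with at least $g(n-g)+1-\Delta$ elements, where
$\Delta=0$ if $n-2g+4\ge 8t$, and $\Delta=100t^2$ otherwise.
\end{lemm}

\begin{proof}
Let $m$ be the least integer of the same parity as $n$ with $m\ge\max\{n-2g+4,\,8t\}$, and write
$m=n-2g+4+2f$. Then $t+4\le m\le n$ and $2f\le m-4$. If $n-2g+4\ge 8t$ then $f=0$. Otherwise
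$t\ge 1$ and $m\le 9t$.

Let $B_0$ consist of the $m$ middle elements of $B$. Arrange the other elements in $u=(n-m)/2$ nested
pairs, numbered from the inside. The $i$-th pair has a difference between $m+2i-1$ and $m+2i-1+t$.
We have $g=2+u+f$, and $u\ge f+1$ if $f>0$. We form sums with two elements of $B_0$, both elements of
each of the pairs $2,\ldots,f+1$, and one element of each other pair.

By Lemma \ref{two} we start from an interval with at least $2m-3$ elements. The first pair has
difference at most $m+1+t\le 2m-3$. Adding it, we reach at least $3m-2$ elements. Pair number $f+2$
has difference at most $m+2f+3+t\le 3m-2$, so it can be added too. After pair $i$ has been added, the
interval has at least $2(m+2i-1)\ge m+2i+1+t$ elements, so that pair $i+1$ can be added. In the end
the interval has at least
$$2m-3+\sum_{i=1}^{u}(m+2i-1)-f(m+f+2)$$
elements. On the other hand
$$g(n-g)=(f+2)(m-f-2)+\sum_{i=1}^{u}(m+2i-1).$$
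If $f=0$ we have obtained at least $g(n-g)+1$ elements. In general we fall short by at most
$m^2/4+f(m+f+2)\le m^2$, which is at most $81t^2$ when $f>0$.
\end{proof}

\section{Many summands. The core}\label{core}

In this section and the next we prove part (1) of Theorem \ref{main}. Put $S=\rs{h}A$.
As $N+1+M\le 2N$, we may assume that
$$h\le k/2,\qquad S\ne G,\qquad |S|\le 2N.$$
Then $hk/2\le N\le hk$, and $p>|S|>N$ by (\ref{DH}). We suppose that $h$ is larger than an absolute
constant, which we increase finitely many times. We fix $\eps=10^{-4}$.

\subsection{Almost periods}
For $T\subset G$ and $x\in G$ let $\lambda_T(x)=|(T+x)\setminus T|$. This function is even and
subadditive, and it does not change when $T$ is replaced by its complement.

\begin{lemm}\label{level}
If $|T|<p/2$ and $0<u\le |T|/2$, then the set $Z_u=\{x : \lambda_T(x)\le u\}$ has at most $8u+1$
elements.
\end{lemm}

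\begin{proof}
Since $\sum_x|T\cap(T+x)|=|T|^2$, we have $|Z_{|T|/2}|\le 2|T|<p$. Let
$m=\lfloor |T|/(2u)\rfloor\ge |T|/(4u)$. By subadditivity $mZ_u\subset Z_{|T|/2}$, so the
Cauchy--Davenport theorem gives $m(|Z_u|-1)\le 2|T|$.
\end{proof}

\begin{prop}\label{rough}
There is an absolute constant $K\ge 1$ such that at least $(1-3\eps)k$ elements of $A$ lie in an
arithmetic progression with at most $Kk$ terms.
\end{prop}

\begin{proof}
Choose $F\subset A$ with $\lceil \eps k\rceil$ elements and put
$$q=\lfloor\eps h\rfloor,\qquad T_0=\rs{q}F,\qquad A_0=A\setminus F.$$
By (\ref{DH}), $|T_0|\ge\eps^2hk/3$. For $0\le i<q$, choose distinct $a_i,b_i\in A_i$ maximizing
$\lambda_{T_i}(a_i-b_i)$, and let
$$T_{i+1}=T_i+\{a_i,b_i\},\qquad A_{i+1}=A_i\setminus\{a_i,b_i\}.$$
Then $|T_{i+1}|=|T_i|+\lambda_{T_i}(a_i-b_i)$. For all $i\le q$ we have $|A_i|\ge(1-3\eps)k$ and
$$T_i+\rs{(h-q-i)}A_i\subset S.$$
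By (\ref{DH}) and the Cauchy--Davenport theorem, $|T_i|+hk/3\le |S|$. In particular $|T_q|\le 2hk$, so
that for some $i<q$ the increment $|T_{i+1}|-|T_i|$ is at most $2hk/q\le \Lambda k$, where
$\Lambda=3/\eps$.

Fix this $i$, and let $T$ be the smaller of $T_i$ and its complement. Then
$\eps^2hk/3\le|T|<p/2$. The set $Y=A_i-a_i$ contains $0$, and $\lambda_T\le\Lambda k$ on $Y$ by the
choice of $a_i,b_i$.

Let $\nu_0$ be the least integer with $(1+\eps_0/2)^{\nu_0}>18\Lambda$, and let $Y_\nu$ be the
$2^\nu$-fold sumset of $Y$. Since $h$ is large, Lemma \ref{level} gives
$$|Y_\nu|\le 9\cdot 2^\nu\Lambda k\qquad (0\le\nu\le\nu_0).$$
As $|Y_0|\ge k/2$, there is $\nu<\nu_0$ with $|Y_{\nu+1}|\le(2+\eps_0)|Y_\nu|$. Put
$K=9\cdot 2^{\nu_0}\Lambda$. We have $p>hk/2\ge 2Kk+3$ and $p>p_0$, so the Serra--Z\'emor theorem applies
to $Y_\nu$. Thus $Y_\nu$, and with it $Y$, lies in a progression with at most $Kk$ terms.
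\end{proof}

\subsection{A first interval}
We now fix
$$K_1=K+300,\qquad \theta=10^{-9}/K_1,$$
and we take $h$ so large that $Kk\le N/1000$.

\begin{prop}\label{seed}
After an affine transformation of $G$, the set $A$ contains the image of a set of integers
$E\subset[0,Kk]$, with $|E|\ge(1-4\eps)k$, for which there are a subset $C\subset E$ and an integer
$\sigma\le\theta h$ with the following properties.
\begin{enumerate}
\item $\rs{\sigma}C$ contains an interval with at least $2K_1k$ elements.
\item $|C|\le 2\theta k$, and $C$ avoids the two smallest and the two largest elements of $E$.
\item All but at most $\theta h$ elements of $C$ have at least $0.45k$ elements of $E$ on each side.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{rough} we may suppose that $A$ contains the image of a set $E_0\subset[0,Kk]$ with
$|E_0|\ge(1-3\eps)k$. Let $C_0$ consist of $\lceil\theta k\rceil$ elements from the middle of $E_0$, so
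that each of them has at least $0.49k$ elements of $E_0$ on each side. Choose absolute constants as
follows: $d_*=\lceil 6K/\theta\rceil$, then an integer $s$ with
$$(s-4d_*)\,\theta/3\ \ge\ d_*^2K+2d_*K_1,$$
and finally $R=2s+d_*(d_*^2+3)+2d_*^2$.

\smallskip
{\it A long progression.} Let $X$ be the set of integers that are sums of at least $R$ unordered pairs of
distinct elements of $C_0$. Different pairs with the same sum are disjoint, so
$$\binom{|C_0|}{2}\le |X|\,\frac{|C_0|}{2}+R(2Kk+1).$$
Hence $|X|-1\ge\theta k/3$ for large $k$. Write $X=\min X+d_0X'$, where $X'$ has greatest common
divisor $1$, minimum $0$ and maximum $D$. Then $D\ge\theta k/3$ and $d_0D\le 2Kk$, so $d_0\le d_*$.

The image of $X'$ in $\ZZ/D\ZZ$ contains $0$, generates the group, and has $|X|-1\ge D/d_*$ elements. By
Kneser's theorem, $(2d_*)X'$ meets every class modulo $D$. It is contained in $[0,2d_*D]$. Adding
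$s-2d_*$ further summands from $\{0,D\}$, we see that $sX'$ contains $[2d_*D,(s-2d_*)D]$. Therefore $sX$
contains a progression $P$ of difference $d_0$ with
$$\max P-\min P\ge (d_*^2K+2d_*K_1)k.$$

\smallskip
{\it Reducing the difference.} Call a class modulo $d_0$ {\it rich} if it contains at least $d_*^2+4$
elements of $E_0$. Let $E$ be the set of elements of $E_0$ in rich classes, so that
$|E_0\setminus E|\le d_*(d_*^2+3)$. The differences of rich classes generate a subgroup $d\ZZ/d_0\ZZ$,
where $d$ divides $d_0$, and $E$ lies in a single class modulo $d$.

Fix a rich class $\alpha_0$. For each other rich class $\alpha$, choose $d_0$ pairs of elements of $E$,
each with one element in $\alpha$ and one in $\alpha_0$. We can make all these pairs disjoint, and avoid
the two smallest and the two largest elements of $E$. Let $q\le d_*^2$ be the number of pairs and $C_1$
their union. Let $W$ be the set of sums formed with one element from each pair.

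The set $W$ has diameter at most $d_*^2Kk$, and its image modulo $d_0$ is a coset of $d\ZZ/d_0\ZZ$. Hence
$P+W$ contains every integer of the appropriate class modulo $d$ between $\min P+\max W$ and
$\max P+\min W$. This is a progression of difference $d$ with at least $2K_1k$ terms.

Put $C=(C_0\cap E)\cup C_1$ and $\sigma=2s+q$. By the choice of $R$, every element of $X$ is the sum of at
least $2s$ disjoint pairs in $(C_0\cap E)\setminus C_1$. Choosing pairs one after the other, we see that
every element of $sX$ is a sum of $2s$ distinct elements of this set. So $P+W\subset\rs{\sigma}C$.

Finally apply the map $x\mapsto(x-\min E)/d$, which induces an affine transformation of $G$ since $d<p$.
This gives (1). The remaining assertions hold for large $h$, because $\sigma$, $|C_1|$ and
$|E_0\setminus E|$ are bounded by absolute constants.
\end{proof}

We identify $E$ with its image in $A$, and call it the {\it core}.

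\section{Many summands. The remaining elements}

\subsection{Distances to the core}

\begin{lemm}\label{out}
Let $x_1,\ldots,x_m$ be distinct elements of $A\setminus E$, with $m\le h/50$. Then
$$S\supset J+\{0,\xi_1\}+\cdots+\{0,\xi_m\},$$
where $\|\xi_i-x_i\|\le Kk$ and $J$ is an arc with $|J|\ge 0.97N$. If $m\le 3$ one can take
$|J|\ge 0.99N$.
\end{lemm}

\begin{proof}
Choose distinct $c_1,\ldots,c_m\in E\setminus C$ and put $\xi_i=x_i-c_i$. Apply Lemma \ref{pairs} to the
interval of Proposition \ref{seed}(1), to the set $E\setminus(C\cup\{c_1,\ldots,c_m\})$, and to
$g=h-m-\sigma$. This is allowed because all differences in $E$ are at most $Kk$. We find in
$\rs{(h-m)}(E\setminus\{c_1,\ldots,c_m\})$ an interval with at least
$$(h-m-\sigma)(|E|-|C|-h)\ge 0.999\,(h-m-\theta h)(k-h)$$
elements. It remains to use one element of each pair $\{c_i,x_i\}$. The interval injects into $G$
because $S\ne G$.
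\end{proof}

Call $x\in A$ {\it remote} if $\|x\|>0.98N$. Recall that $Kk\le 0.001N$.

\begin{lemm}\label{remote}
If $A$ has at least two remote elements, then $|S|\ge N+1+e(A)$.
\end{lemm}

\begin{proof}
Let $x,y$ be distinct remote elements, and apply Lemma \ref{out} to them, writing $\xi,\eta$ for the
shifts. Shorten $J$ to have $\lceil 0.97N\rceil$ elements, so that $\|\xi\|,\|\eta\|\ge|J|$. By
Lemma \ref{arc} the sets $J+\{0,\xi+\eta\}$ and $J+\{\xi,\eta\}$ are disjoint, and
$$2N\ge|S|\ge 2|J|+\min\{|J|,\|\xi+\eta\|\}+\min\{|J|,\|\xi-\eta\|\}.$$
Hence $|S|\ge 1.94N$ and $\|2\xi\|\le\|\xi+\eta\|+\|\xi-\eta\|\le 0.06N$. Thus $\|2x\|\le 0.07N$ for every
remote $x$.

Now let $x\in A\setminus E$ not be remote, and let $y$ be remote. Apply Lemma \ref{out} again, keeping
$|J|\ge 0.99N$. Then $J+\{0,\xi\}$ is an arc, and Lemma \ref{arc} gives
$$2N\ge 0.99N+\|\xi\|+0.979N.$$
So $\|x\|\le 0.032N$, and this also holds for $x\in E$.

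We conclude that $\|2x\|\le 0.07N$ for all $x\in A$. Since $p$ is odd, $e(A)\le 0.14N$, and the lemma
follows from $|S|\ge 1.94N$.
\end{proof}

From now on we assume that $A$ has at most one remote element. Let $b\in A$ maximize $\|b\|$. Let $B$ be the
set of integers obtained by lifting each element of $A\setminus\{b\}$ to $(-p/2,p/2)$. By
Proposition \ref{seed}(2), $B$ contains $C$, and neither $\min B$ nor $\max B$ belongs to $C$. Put
$$j=\lceil h/100\rceil,\qquad \Omega=[-K_1k,K_1k].$$

\begin{lemm}\label{shape}
The diameter of $B$ is at most $0.75N$, and fewer than $j$ elements of $B$ lie outside $\Omega$.
\end{lemm}

\begin{proof}
Suppose that the extreme elements $x,y$ of $B$ satisfy $|x|+|y|>0.75N$. Then $\|b\|>0.375N$, so $b\notin E$.
Apply Lemma \ref{out} to $b$ and to those of $x,y$ that are not in $E$. As $x$ and $y$ are not remote, their
shifts extend $J$ to an arc with at least $(0.99+0.75-0.002)N$ elements. The shift given by $b$ then adds at
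least $0.374N$ elements. This contradicts $|S|\le 2N$.

Since $B$ meets $[0,Kk]$, it follows that $|x|\le 0.751N$ for all $x\in B$. If $j$ elements of $B$ were outside
$\Omega$, Lemma \ref{out} would give $j$ shifts with $300k<\|\xi_i\|\le|J|$. Lemma \ref{arc} would then give
$|S|>300kj>2N$.
\end{proof}

\subsection{The main computation}

\begin{prop}\label{exact}
Let $a$ be the smallest or the largest element of $B$. Let $(B',g)$ be one of
$$(B,h),\qquad (B,h-1),\qquad (B\setminus\{a\},h-1),$$
let $n=|B'|$, and let $I$ be a longest interval in $\rs{g}B'$. Then
\begin{enumerate}
\item $|I|\ge\omega_g(B')+1-10^{-7}N$;
\item $|I|\ge g(n-g)+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We apply Lemma \ref{pairs} to the interval of Proposition \ref{seed}(1) and to the set $B'\setminus C$, with
$g'=g-\sigma$ summands. Let $m=|B'\setminus C|$. Then $g'(m-g')\ge 0.99N$ and
$\gamma=\min\{g',m-g'\}\ge 0.99h$.

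For $j\le i\le\gamma$, the $i$-th pair lies in $\Omega$ by Lemma \ref{shape}, so $d_i\le 2K_1k$. Moreover
$$d_j+\cdots+d_\gamma\ge g'(m-g')-(j-1)k\ge 0.97N,$$
which exceeds $d_i$ for $i<j$, again by Lemma \ref{shape}. So Lemma \ref{pairs} applies, and
$$|I|\ge\omega_{g'}(B'\setminus C)+1.$$

We compare this width with $\omega_g(B')$. Let $V$ be the set of the $g$ largest, or of the $g$ smallest, elements
of $B'$, and let $v=|V\cap C|$. If $h\le 0.4k$, then $v\le\theta h$ by Proposition \ref{seed}(3). Otherwise
$v\le 2\theta k\le 5\theta h$.

Remove from $V$ its elements in $C$. Then add or remove $|v-\sigma|$ elements of $(B'\setminus C)\cap\Omega$, so as to
obtain a subset of $B'\setminus C$ with $g'$ elements. This is possible, since both $V\setminus C$ and
$B'\setminus(V\cup C)$ have at least $h/2$ elements in $\Omega$. The sum has changed by at most
$(2v+\sigma)K_1k\le 11\,\theta K_1hk$. Doing this at both ends we get
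$$\omega_{g'}(B'\setminus C)\ge\omega_g(B')-22\,\theta K_1hk\ge\omega_g(B')-10^{-7}N.$$

\smallskip
(2) Replacing $g$ by $n-g$ changes neither $|I|$ nor the width. So we may suppose that $g\le n/2$, and we still have
$g\in\{h-1,h\}$. Write $B'=\{b_1<\cdots<b_n\}$, and let $t_i$ be the number of holes of $B'$ between $b_i$ and
$b_{n+1-i}$. The sequence $t_1,\ldots,t_g$ is nonincreasing, and
$$b_{n+1-i}-b_i=n+1-2i+t_i,\qquad \omega_g(B')=g(n-g)+t_1+\cdots+t_g.$$
Put $t=t_j$. If $t\ge 10^{-5}k$, then $t_1+\cdots+t_g\ge jt\ge 10^{-7}N$, and (2) follows from (1).

Suppose that $t<10^{-5}k$. The set $B''=\{b_j,\ldots,b_{n+1-j}\}$ has $n''=n-2j+2$ elements and $t$ holes. Put
$g''=g-j+1$. By Lemma \ref{dense}, $\rs{(g'')}B''$ contains an interval $I''$ with
$$|I''|\ge g''(n''-g'')+1-\Delta.$$
We claim that $\Delta\le(j-1)t$. Indeed, if $\Delta\neq 0$ then $k-2h\le n''-2g''+2<8t$. This forces $k\le 3h$,
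hence $100t\le 0.003h\le j-1$.

Now $g''(n''-g'')=g(n-g)-\sum_{i<j}(n+1-2i)\ge 0.97N$, so that $|I''|\ge 0.9N$. This exceeds the diameter of $B'$, and
we can add the $j-1$ outer pairs $\{b_i,b_{n+1-i}\}$ to $I''$. Each has difference at least $n+1-2i+t$. We obtain an
interval in $\rs{g}B'$ with at least
$$g(n-g)+1-\Delta+(j-1)t\ \ge\ g(n-g)+1$$
elements.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}
Let $P$ and $Q$ be longest intervals in $\rs{h}B$ and $\rs{(h-1)}B$. The images of $P$ and of $b+Q$ in $G$ are contained
in $S$. Choose $z\in G\setminus S$. Then $P$ lies in an interval $W$ of $p-1$ integers, none of which lifts $z$. For the
same reason there is a lift $\tilde b$ of $b$ with $\tilde b+Q\subset W$. Reduction modulo $p$ is injective on $W$, so
$$|S|\ge|P\cup(\tilde b+Q)|.$$

If $P$ and $\tilde b+Q$ are disjoint, Proposition \ref{exact}(2) gives
$$|S|\ge h(k-1-h)+1+(h-1)(k-h)+1=N+1+M.$$

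Otherwise their union is an interval. Since $|\tilde b|\ge\|b\|\ge|x|$ for all $x\in B$, the integer $\tilde b$ is an
extreme element of $B\cup\{\tilde b\}$. Let $a$ be the other extreme element. Then
$$e(A)\le|\tilde b-a|+1-k.$$
By Proposition \ref{exact}(2), the set $\rs{(h-1)}(B\setminus\{a\})$ contains an interval $J$ with $|J|\ge M+1$. We have
$J\subset\rs{(h-1)}B$ and $a+J\subset\rs{h}B$.

By Proposition \ref{exact}(1), at most $10^{-7}N$ elements of $\rs{(h-1)}B$ lie outside $Q$. So $J$ meets $Q$, and
$J\subset Q$ because $Q$ is a longest interval. In the same way $a+J\subset P$. Thus the interval $P\cup(\tilde b+Q)$
contains both $a+J$ and $\tilde b+J$, and
$$|S|\ge M+1+|\tilde b-a|\ge M+k+e(A)=N+1+e(A).$$
Together with Lemma \ref{remote}, this proves part (1). \qed

\section{Few summands. Popular sums}\label{few}

We now prove part (2) of Theorem \ref{main}. We may suppose that $h\le k/2$ and $h_0\ge 4$. If $h\ge h_0$, then $M\ge N/2$,
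and part (1) gives the result with any $c\le 1/2$.

So let $3\le h<h_0$. Fix a constant $\beta>0$ such that
$$\beta\le\frac{1}{100(2h_0+2)},\qquad 2+2\beta\le(2+\eps_0)(1-2\beta).$$
We suppose that $S=\rs{h}A\ne G$, that $|S|=N+1+r$ with $r\le\beta k$, and that $k$ is large in terms of $h_0$ and $\beta$.
Note that $p>N\ge 3(k-3)$. We will show that $e(A)\le r$. Part (2) then holds with $c=\beta/h_0$.

\subsection{A dense core}

\begin{prop}\label{densecore}
After an affine transformation of $G$, the set $A$ contains the image of a set of integers $E$ with
$$|E|\ge(1-2\beta)k,\qquad \min E=0,\qquad D:=\max E\le(1+4\beta)k.$$
\end{prop}

\begin{proof}
If $F\subset A$ has $h-2$ elements, then $S$ contains a translate of $\rs{2}(A\setminus F)$. Hence
$|2A|\le|S|+(h-1)k\le 2hk$.

Let $X$ be the set of residues that are sums of at least $h-1$ unordered pairs of distinct elements of $A$. Let $\Gamma$ be
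the set of $(a,a')\in A\times A$ with $a+a'\in X$. A residue outside $X$ has fewer than $2h$ ordered representations, so
$|\Gamma|\ge k^2-4h^2k$.

The pairs representing a given element of $X$ are disjoint, so one of them avoids any prescribed set of $h-2$ elements.
Therefore
$$X+\rs{(h-2)}A\subset S.$$
The Cauchy--Davenport theorem and (\ref{DH}) now give
$$|X|\le|S|-(h-2)(k-h+2)\le 2k+r.$$

Apply Shao's theorem with $\kappa=3$, and put $E=A_1\cap A_2$. Then $|E|\ge(1-2\beta)k$ and
$$|2E|\le(2+2\beta)k\le(2+\eps_0)|E|,\qquad 2|2E|-2|E|+3\le(2+8\beta)k+3\le p.$$
By the Serra--Z\'emor theorem, $E$ lies in a progression with at most $(1+4\beta)k+1$ terms.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}
The set $E$ has $t\le 7\beta k$ holes. We claim that every $x\in A$ is within distance $k/100$ of the arc $[0,D]$.

Suppose that some $x$ is not. If the segment $[0,D]$ of the circle $\RR/p\ZZ$ does not contain the point opposite to $x$, then
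one of its endpoints is at distance at least $D+k/100$ from $x$. If it does, then some element of $E$ is at distance at least
$p/2-t-1$ from $x$. In both cases there is $y\in E$ with
$$\|x-y\|\ge(1.01-3\beta)k.$$
The set $E\setminus\{y\}$ has at most $t+1$ holes. By Lemma \ref{dense}, with $\Delta=0$, the set
$\rs{(h-1)}(E\setminus\{y\})$ contains an interval $J$ with
$$|J|\ge(h-1)\big((1-2\beta)k-h\big)\ge 1.1k.$$
Since $J+\{x,y\}\subset S$, Lemma \ref{arc} gives
$$|S|\ge(h-1)\big((1-2\beta)k-h\big)+(1.01-3\beta)k=N+h+\big(0.01-(2h+1)\beta\big)k.$$
This is larger than $N+1+\beta k$, a contradiction. The claim is proved.

Hence $A$ lifts to a set $\tilde A\subset[-k/100,\,D+k/100]$. It has $e'\le k/30$ holes, and $e(A)\le e'$. Remove its two
extreme elements, and apply Lemma \ref{dense} with $n=k-2$ and $g=h-1\ge 2$. Again $\Delta=0$, and we obtain an interval with at
least $M+1$ elements.

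The two extreme elements differ by $k-1+e'\le M+1$. Adding this pair, we find in $\rs{h}\tilde A$ an interval with at least
$M+k+e'=N+1+e'$ elements. It injects into $G$ because $S\neq G$. Therefore $r\ge e'\ge e(A)$. \qed

\section{An example: a progression with one displaced term}\label{example}

\subsection{Sharpness}
Let $2\le h\le k-2$ and $e\ge 0$, and consider the set of integers
$$A_e=\{0,1,\ldots,k-2\}\cup\{k-1+e\}.$$
Separating the sums according to whether they use the last element, we get
$$\rs{h}A_e-\binom{h}{2}=[0,\;N-h]\ \cup\ [k-h+e,\;N+e].$$
These intervals overlap or are adjacent exactly when $e\le M$. Hence
$$|\rs{h}A_e|=N+1+\min\{e,M\}.$$

Reduce modulo a prime $p$ which is large in terms of $k$ and $e$. The size of the sumset does not change, and the defect of the
image is exactly $e$. Indeed, suppose that the image lies in a progression with $\ell\le k+e$ terms, and that $0$ and $1$ occupy
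the positions $u$ and $u+v$. The position of $x\in A_e$ is congruent to $u+xv$ modulo $p$, hence equal to it because $p$ is large.
So $\ell-1\ge k-1+e$.

Thus Theorem \ref{main}(1) is an equality for every value of the defect. In Theorem 1 bis, the sets with $e<M$ show that the
length $k+r$ cannot be lowered. The sets with $e>M$ have $r=M$ and arbitrarily large defect, so the range $r<M$ cannot be extended.

\subsection{Why three summands are needed}
Let $k=(p-1)/2$, and let $A$ contain one element of each pair $\{x,-x\}$ with $x\neq 0$. Then $0\notin\rs{2}A$, so that
$\rs{2}A\ne G$ and $r\le 3$. There are $2^k$ such sets, while at most $p^2\binom{k+3}{3}$ sets with $k$ elements have defect at
most $3$. So part (2) of Theorem \ref{main} fails for $h=2$, and by symmetry for $h=k-2$.

\end{document}
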